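# One-point extremal Gromov–Witten invariants of moduli of sheaves on $\mathbb P^2$ by a dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** W.-P. Li and Z. Qin computed the one-point genus-zero Gromov–Witten invariants of the moduli space of rank-two stable sheaves on $\mathbb P^2$, in the classes contracted by the Gieseker–Uhlenbeck morphism. Their proof combines an obstruction bundle calculation with cosection localization for a meromorphic two-form. We give a shorter proof that needs neither the two-form nor localization. After removing a set of codimension three from the target, the space of stable maps is smooth, and the Euler sequence and a dimension count give the answer.

## 1. Statement and background

We work over $\mathbb C$. Chow groups have rational coefficients, $e$ denotes the top Chern class, and $\mathbb P(\cdot)$ parametrizes rank-one quotients.

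Let $X=\mathbb P^2$ and let $\ell\subset X$ be a line. Let $M_j$ be the moduli space of stable rank-two torsion-free sheaves on $X$ with $c_1=-\ell$ and $c_2=j$. Fix $n\ge2$, and put $M=M_n$ and $m=\dim M=4n-4$. The Gieseker–Uhlenbeck morphism is

$$\Psi(V)=(V^{**},\operatorname{sing}V),\qquad \operatorname{sing}V=\sum_{x\in X}\operatorname{length}(V^{**}/V)_x\cdot x .$$

For a fixed bundle $E\in M_{n-1}$ and a fixed point $x$, the kernels of the surjections $E\to\mathcal O_x$ form a rational curve contracted by $\Psi$. Let $\mathfrak f$ be its class. For $d\ge1$ put

$$Z_d=\operatorname{ev}_*[\overline{\mathcal M}_{0,1}(M,d\mathfrak f)]^{\rm vir}\in A_{m-2}(M),\qquad \langle\alpha\rangle_{0,d\mathfrak f}=\int_{Z_d}\alpha .$$

The dimension is $m-2$ because $K_M\cdot\mathfrak f=0$, which follows from Lemma 2 below.

For $n\ge3$, Li and Qin [LQ2, §4] define six classes in $H_4(M)$. Let $\Gamma=\mathbb P^1$, and let $\mathcal F$ on $\Gamma\times X$ be the Hirschowitz–Hulek family [HH] of bundles in $M_{n-1}$. By construction $\mathcal F$ is an extension of $\mathcal O(2,0)\otimes I$ by $\mathcal O(0,-1)$, where $I$ is the ideal of a curve. Thus

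$$c_1(\mathcal F)=2\gamma-\ell,$$

where $\gamma$ is the point class of $\Gamma$. Taking kernels defines a morphism $\mathbb P(\mathcal F)\to M$. Put $h=c_1(\mathcal O_{\mathbb P(\mathcal F)}(1))$ and fix a bundle $G\in M_{n-2}$.

- $\Xi_1,\Xi_2,\Xi_3,\Xi_4$ are the push-forwards from $\mathbb P(\mathcal F)$ of $\gamma\ell,\ \gamma h,\ \ell^2,\ \ell h$.
- $\Xi_5$ is the surface of kernels of surjections $G\to\mathcal O_{y_1}\oplus\mathcal O_{y_2}$, for fixed points $y_1\ne y_2$.
- $\Xi_6$ is the surface of kernels of the maps $G\to\mathcal O_\xi$ given by $(u,v)\mapsto au+bv$ in a fixed trivialization near a fixed point $y$. Here $[a:b]\in\mathbb P^1$, and $\xi$ runs over the length-two subschemes supported at $y$.

**Theorem A** (Li–Qin [LQ2, Theorem 1.1]). *For $n\ge3$ and $d\ge1$, the invariants $\langle\mathrm{PD}(\Xi_i)\rangle_{0,d\mathfrak f}$, $i=1,\dots,6$, are*

$$-6/d^2,\quad 12/d^2,\quad 0,\quad -6/d^2,\quad 0,\quad 0 .$$

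We compute the class $Z_d$ itself and then read off these numbers. Let $\Sigma_\ell\subset M$ be the closure of the set of $V$ for which $\operatorname{sing}V$ is a single reduced point lying on $\ell$.

**Theorem B.** *For $n\ge2$, $d\ge1$ and every line $\ell$,*

$$Z_d=\frac{3}{d^2}\,[\Sigma_\ell]\qquad\text{in }A_{m-2}(M).$$

### Previous work

The only earlier proof of Theorem A that I know is that of [LQ2]. It has two parts.

1. For $\Xi_1,\dots,\Xi_4$, it computes an obstruction bundle. This uses Strømme's description of $\operatorname{Pic}M$ and of the boundary class [S], results of Qin and Zhang [QZ], and degree computations from [HH].
2. For $\Xi_5$ and $\Xi_6$, it constructs a meromorphic two-form on $M$ from a plane cubic and applies cosection localization [KL, LL]. It then studies the degeneracy locus and proves that a general sheaf is stable on the cubic.

A homological form of Theorem B for $n\ge3$, with a cubic in place of $3\ell$, is stated in [LQ2, Remark 7.3] as a consequence of Theorem A. Later work treats related targets, such as framed sheaves [MO, TY] and Hilbert schemes of points [N], with much more machinery.

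### What is new

The contribution is a proof in which one obstruction bundle calculation gives all six numbers. The key is to let the sheaf being modified have singularities away from the points of modification. The same calculation then covers every stable map that matters.

- Part 2 above is replaced by a dimension count.
- The divisor class computations in part 1 are replaced by a short identity in $K$-theory.
- All the one-point invariants are determined without computing $H_4(M)$ or an intersection matrix. The result holds in the Chow group and includes $n=2$.

Three ideas are borrowed. The reduction to the Aspinwall–Morrison formula by the Euler sequence is from [LQ1, LQ2]; see also [BG, P]. The principle that curves moving at two distinct points contribute nothing appears for Hilbert schemes in [OP, §3.5], where it comes from the symplectic form. The $K$-theory calculation is of a kind familiar from [EGL].

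## 2. Standard facts used

Let $A$ be a vector bundle on the target of a stack of genus-zero stable maps. We write $\mathbb H^i(A)$ for the $i$-th direct image of its pull-back to the universal curve. In every case below this is a vector bundle, with fibre $H^i(C,\mu^*A)$ at $\mu:C\to(\text{target})$.

**(F1)** For $j\ge1$, $M_j$ is a smooth irreducible projective variety of dimension $4j-4$. It has a universal sheaf, and its general member is locally free. It is empty for $j\le0$. Every member $V$ is slope-stable, with $\operatorname{Hom}(V,V)=\mathbb C$ and $\operatorname{Ext}^2(V,V)=0$. The tangent bundle is the relative $\operatorname{Ext}^1$ of the universal sheaf with itself. See [HL, S].

**(F2)** $\Psi$ is a morphism to a projective variety. Its fibres are the sets on which $(V^{**},\operatorname{sing}V)$ is constant. See [Li] and [HL, §8.2].

**(F3)** Let $\mathfrak M$ be the smooth stack of one-pointed prestable genus-zero curves. For stable maps to a smooth variety with tangent bundle $T$, the tangent and obstruction spaces relative to $\mathfrak M$ are $H^0(C,\mu^*T)$ and $H^1(C,\mu^*T)$. On an open substack that is smooth over $\mathfrak M$, the virtual class is $e(\mathbb H^1(T))$. See [B] and [BF, Proposition 5.6 and §7].

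**(F4)** The Aspinwall–Morrison formula [CK, Theorem 9.2.3], also used in [LQ2], states that

$$\int_{\overline{\mathcal M}_{0,0}(\mathbb P^1,d)}e\big(\mathbb H^1(\mathcal O(-1)^{\oplus2})\big)=1/d^3 .$$

By the divisor equation, the same Euler class on $\overline{\mathcal M}_{0,1}(\mathbb P^1,d)$ pushes forward under $\operatorname{ev}$ to $d^{-2}[\mathbb P^1]$.

**(F5)** The Hilbert scheme $X^{[a]}$ is irreducible of dimension $2a$ [F].

## 3. Two lemmas about $M$

**Lemma 1.** *The set $Y\subset M$ of sheaves whose cycle $\operatorname{sing}V$ has a multiple point has dimension at most $m-3$.*

This is well known (compare [HL, Theorem 6.A.1]). We include a direct proof.

*Proof.* Fix a rank-two bundle $E$ and $s\ge2$. We claim that the colength-$s$ subsheaves $V\subset E$ whose cycle has a multiple point form a family of dimension at most $3s-1$.

Every finite set has an open neighbourhood on which $E$ is trivial, so we may assume $E=\mathcal O\oplus\mathcal O$. Then $V$ is determined by the ideals $I=V\cap(\mathcal O\oplus0)$ and $J=\operatorname{pr}_2(V)$, together with an element of $\operatorname{Hom}(J,\mathcal O/I)$. The colengths $a,b$ of $I,J$ satisfy $a+b=s$.

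Apply $\operatorname{Hom}(-,\mathcal O/I)$ to $0\to J\to\mathcal O\to\mathcal O/J\to0$. Using $\chi(\mathcal O/J,\mathcal O/I)=0$ and Serre duality, we get

$$\dim\operatorname{Hom}(J,\mathcal O/I)=a+\dim\operatorname{Hom}(\mathcal O/I,\mathcal O/J)\le s .$$

The cycle of $E/V$ is the sum of the cycles of $\mathcal O/I$ and $\mathcal O/J$. So $(I,J)$ lies in a proper closed subset of $X^{[a]}\times X^{[b]}$. By (F5) this subset has dimension at most $2s-1$, which proves the claim.

Letting $E=V^{**}$ vary in $M_{n-s}$ gives dimension at most $(m-4s)+(3s-1)\le m-3$. ∎

For $0\le k\le n-1$, let $S_k\subset M_{n-k}\times X^k$ be the open set of $(E,x_1,\dots,x_k)$ such that the $x_i$ are distinct and $E$ is locally free at each $x_i$. **We allow $E$ to be singular elsewhere.** The universal sheaf gives rank-two bundles $E_i$ on $S_k$ with fibres $E|_{x_i}$. Put

$$P_k=\mathbb P(E_1)\times_{S_k}\cdots\times_{S_k}\mathbb P(E_k).$$

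This is a Zariski locally trivial $(\mathbb P^1)^k$-bundle over $S_k$. It is smooth and irreducible of dimension $m-k$, and $P_0=M$.

We suppress pull-backs from the notation. Let $Q_i$ be the tautological quotient of $E_i$, and let $\omega_i$ be the relative cotangent bundle of the $i$-th factor. Put

$$L_i=x_i^*K_X^{-1},\qquad N_i=\omega_i\otimes L_i,\qquad W_i=E_i\otimes Q_i^{-1}\otimes L_i .$$

The Euler sequence, twisted by $L_i$, is

$$0\to N_i\to W_i\to L_i\to0. \tag{1}$$

Locally over $S_k$ it is the pull-back of $0\to\mathcal O(-2)\to\mathcal O(-1)^{\oplus2}\to\mathcal O\to0$ from the $i$-th factor $\mathbb P^1$.

Changing a torsion-free sheaf at finitely many points preserves slope stability. So there is a morphism

$$\iota_k:P_k\to M,\qquad (E,x_\bullet,Q_\bullet)\mapsto\ker\Big(E\to\bigoplus_i Q_i\otimes\mathcal O_{x_i}\Big).$$

**Lemma 2.** *The differential of $\iota_k$ is everywhere injective. The normal bundle $\iota_k^*T_M/T_{P_k}$ has a filtration with graded pieces $N_1,\dots,N_k$.*

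*Proof.* First let $k=1$, and drop the index from $x,Q,\omega,L$.

Consider a first-order deformation $(E_\varepsilon,x_\varepsilon,Q_\varepsilon)$ of a point of $P_1$, with kernel $V_\varepsilon$. Let $j$ be the inclusion of $X\setminus\{x\}$. Since $E_\varepsilon$ is locally free near $x$, Hartogs' theorem gives $E_\varepsilon=j_*j^*V_\varepsilon$. The quotient $E_\varepsilon/V_\varepsilon$ and its scheme-theoretic support then recover $Q_\varepsilon$ and $x_\varepsilon$. Thus $V_\varepsilon$ determines the deformation, and $d\iota_1$ is injective.

For sheaves on $P_1\times X$, write $\chi(A,A')=[R\mathrm{pr}_{1*}R\mathcal Hom(A,A')]\in K(P_1)$. Consider the universal sequence $0\to\mathcal V\to\mathcal E\to\mathcal Q\to0$. Here $\mathcal Q$ is the line bundle $Q$ on the graph of $x$, and the normal bundle of this graph is $T_X$. The Koszul resolution and the relation $E_1Q^{-1}=1+\omega$ give

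$$\chi(\mathcal E,\mathcal Q)=1+\omega^{-1},\qquad \chi(\mathcal Q,\mathcal E)=(1+\omega)L,\qquad \chi(\mathcal Q,\mathcal Q)=1-T_X+L .$$

By (F1) and bilinearity,

$$\begin{aligned}
\iota_1^*T_M=1-\chi(\mathcal V,\mathcal V)
&=T_{M_{n-1}}+\chi(\mathcal E,\mathcal Q)+\chi(\mathcal Q,\mathcal E)-\chi(\mathcal Q,\mathcal Q)\\
&=(T_{M_{n-1}}+T_X+\omega^{-1})+\omega L\\
&=T_{P_1}+N_1 .
\end{aligned}$$

Taking determinants identifies the normal line bundle with $N_1$.

In general $\iota_k$ factors as $P_k\to P_{k-1}\to\cdots\to P_0$, where $P_i\to P_{i-1}$ replaces $E$ by its kernel at $x_i$. This arrow is the base change of the map $\iota_1$ for $M_{n-i+1}$ along the smooth projection $P_{i-1}\to M_{n-i+1}$. So it has injective differential and normal bundle $N_i$. The lemma follows. ∎

Under $\iota_k$, each coordinate line in a fibre of $P_k\to S_k$ maps to $M$ in the same way as some fibre of $P_1\to S_1$. Since $S_1$ is connected, each such line has class $\mathfrak f$.

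## 4. Proof of Theorem B

Put $M^\circ=M\setminus\overline Y$. By Lemma 1, the restriction $A_{m-2}(M)\to A_{m-2}(M^\circ)$ is an isomorphism, so it suffices to compute over $M^\circ$. Write $\mathcal M=\overline{\mathcal M}_{0,1}(M,d\mathfrak f)$. A superscript $\circ$ denotes the preimage of $M^\circ$, taken under evaluation in the case of stable maps.

For $1\le k\le\min(d,n-1)$, let $\mathcal P_k$ be the stack of one-pointed genus-zero stable maps to fibres of $P_k\to S_k$ whose multidegree satisfies

$$d_1,\dots,d_k\ge1,\qquad d_1+\dots+d_k=d .$$

Locally over $S_k$, it is the product of the base with a disjoint union of stacks $\overline{\mathcal M}_{0,1}((\mathbb P^1)^k,(d_i))$. In particular $\operatorname{ev}:\mathcal P_k\to P_k$ is proper and surjective. Since $\iota_k$ contracts no curve, composition with it defines a representable morphism $\mathcal P_k\to\mathcal M$.

### Step 1. The map $\mathcal P_k\to\mathcal M$ is étale

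Let $g:C\to P_k$ be a point of $\mathcal P_k$. The bundle $g^*T_{P_k}$ is globally generated, so its $H^1$ vanishes. Hence $\mathcal P_k$ is smooth over $\mathfrak M$.

The line bundle $g^*N_i$ has nonpositive degree on every component of the connected curve $C$. It has negative degree on some component, because $d_i\ge1$. Thus $H^0(g^*N_i)=0$, and likewise $H^0(g^*W_i)=0$. Lemma 2 now gives

$$H^0(g^*T_{P_k})=H^0(g^*\iota_k^*T_M),$$

and shows that $\mathbb H^1(\iota_k^*T_M)$ has a filtration with graded pieces $\mathbb H^1(N_i)$.

So $\mathcal P_k\to\mathcal M$ is an isomorphism on tangent spaces. Its source is smooth, so it is étale. In particular $\mathcal M$ is smooth over $\mathfrak M$ along the image. By (F3), the virtual class pulls back to

$$\prod_{i=1}^k e(\mathbb H^1(N_i))\cap[\mathcal P_k]. \tag{2}$$

### Step 2. These maps cover $\mathcal M^\circ$

Let $\mu:(C,p)\to M$ be a point of $\mathcal M^\circ$. Since $\Psi$ contracts $\mathfrak f$, the map $\Psi\circ\mu$ is constant. So all the sheaves $\mu(c)$ have the same double dual $G$ and the same cycle $y_1+\dots+y_s$. The $y_j$ are distinct because $\mu(p)\notin Y$.

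This fibre of $\Psi$ is the image of the fibre $\prod_j\mathbb P(G|_{y_j})$ of $P_s\to S_s$. On that product $\iota_s$ is injective, since $\operatorname{Aut}G=\mathbb C^*$, so it is a closed embedding by Lemma 2. As $C$ is reduced, $\mu$ is a tuple of maps $\mu_j:C\to\mathbb P(G|_{y_j})$ of total degree $d$.

Call $y_j$ *moving* if $\mu_j$ is nonconstant. The moving points are exactly those at which the subsheaf $\mu(c)\subset G$ varies with $c$. Hence, for any lift of $\mu$ to $\mathcal P_k$, the points $x_1,\dots,x_k$ are the moving points in some order.

Conversely, each ordering of the moving points gives exactly one lift. The sheaf $E\subset G$ is the kernel of the constant quotients at the other points, and the components of the lift are the nonconstant $\mu_j$.

It follows that the images $\mathcal M_k$ of the étale maps $\mathcal P_k^\circ\to\mathcal M^\circ$ are disjoint and cover $\mathcal M^\circ$. They are therefore open and closed. Each map $\mathcal P_k^\circ\to\mathcal M_k$ is separated and étale with exactly $k!$ points in every fibre, so it is finite of degree $k!$.

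Consequently $\mathcal P_k^\circ\to M^\circ$ is proper. Since $\mathcal P_k^\circ\to P_k^\circ$ is surjective, $\iota_k:P_k^\circ\to M^\circ$ is proper too. Let $z_k\in A_{m-2}(P_k)$ be the push-forward of (2) under $\operatorname{ev}$. We have shown that

$$Z_d|_{M^\circ}=\sum_k\frac1{k!}\,\iota_{k*}\big(z_k|_{P_k^\circ}\big). \tag{3}$$

### Step 3. The dimension count

The bundle $L_i$ comes from $S_k$, so $\mathbb H^0(L_i)=\operatorname{ev}^*L_i$ and $\mathbb H^1(L_i)=0$. Since $\mathbb H^0(W_i)=0$, sequence (1) gives an exact sequence of bundles on $\mathcal P_k$:

$$0\to\operatorname{ev}^*L_i\to\mathbb H^1(N_i)\to\mathbb H^1(W_i)\to0 .$$

By the projection formula, $z_k=c_1(L_1)\cdots c_1(L_k)\cap\theta_k$, where

$$\theta_k=\operatorname{ev}_*\Big(\prod_i e(\mathbb H^1(W_i))\cap[\mathcal P_k]\Big)\in A_{m-2+k}(P_k).$$

But $\dim P_k=m-k$. **Hence $\theta_k=0$ for $k\ge2$, and $\theta_1$ is a multiple of $[P_1]$.**

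The multiple can be computed over an open subset of $S_1$ on which $E_1$ and $L_1$ are trivial. There $W_1=\mathcal O(-1)^{\oplus2}$, so (F4) gives $\theta_1=d^{-2}[P_1]$. Since $c_1(L_1)=3x_1^*\ell$, equation (3) becomes

$$Z_d|_{M^\circ}=\frac3{d^2}\,\iota_{1*}\big(x_1^*\ell\cap[P_1^\circ]\big). \tag{4}$$

It remains to identify this cycle. Let $U\subset M$ be the set where $\deg\operatorname{sing}V\le1$. It is open, because $\deg\operatorname{sing}V=\min_{t\ge0}h^1(V(-t))$ is upper semicontinuous. It misses $Y$, so $U\subset M^\circ$.

The preimage $B=\iota_1^{-1}(U)$ is the locus in $P_1$ where $E$ is locally free. The map $\iota_1:B\to U$ is proper and injective with injective differential, so it is a closed embedding. The divisor $x_1^{-1}(\ell)\subset P_1^\circ$ is smooth and irreducible and meets $B$. It therefore maps birationally onto $\Sigma_\ell\cap M^\circ$, and (4) proves Theorem B. ∎

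## 5. Proof of Theorem A

**The classes $\Xi_5$ and $\Xi_6$.** Being singular at some point of $\ell$ is a closed condition on $M$, so every sheaf in $\Sigma_\ell$ satisfies it. Choose $\ell$ to avoid the fixed points $y_1,y_2,y$ in the definitions of $\Xi_5$ and $\Xi_6$. Then both surfaces are disjoint from $\Sigma_\ell$, and both invariants vanish by Theorem B.

**The classes $\Xi_1,\dots,\Xi_4$.** The map $\mathbb P(\mathcal F)\to M$ factors through the divisor $B\subset U$, whose normal bundle is $N_1=\omega_1\otimes L_1$. On $\mathbb P(\mathcal F)$,

$$c_1(N_1)=\big(c_1(\mathcal F)-2h\big)+3\ell=2(\gamma+\ell-h).$$

By (4) and the self-intersection formula, $Z_d$ pulls back to $\mathbb P(\mathcal F)$ as

$$\frac6{d^2}\,\ell\,(\gamma+\ell-h).$$

On this fourfold $\gamma^2=\ell^3=0$. The classes $h$ and $h^2$ push forward to $1$ and $2\gamma-\ell$ on $\Gamma\times X$. Hence

$$\gamma\ell^2h=1,\qquad \gamma\ell h^2=-1,\qquad \ell^2h^2=2 .$$

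The products of $\ell(\gamma+\ell-h)$ with $\gamma\ell,\ \gamma h,\ \ell^2,\ \ell h$ are therefore $-1,\ 2,\ 0,\ -1$. Multiplying by $6/d^2$ gives $-6/d^2,\ 12/d^2,\ 0,\ -6/d^2$. ∎
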